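\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\escape}{\ensuremath{\bot}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Lazy Dynamic Shannon Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to within $O(n)$ bits, the worst-case redundancy of
deterministic dynamic prefix-free coding for strings of length $m$ over an
alphabet of size $n \leq m$.  Let $H$ be the empirical entropy and let
$L = \min (n, \log (2m/n))$.  We give an algorithm that uses at most
$(H+1)m + n \log L + 8n$ bits and $O(m)$ time, and we show that every
deterministic algorithm uses at least $(H+1)m + n \log L - 6n$ bits on some
string.  Thus the $O(n \log m)$ term in the bound for dynamic Shannon
coding can be made doubly logarithmic in $m$, and constant for a fixed
alphabet.
\end{abstract}

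\section{Introduction}

In dynamic, or adaptive, prefix-free coding, a string $S = s_1 \cdots s_m$
over an alphabet of size $n$ arrives one character at a time, and each
character must be transmitted before the next is revealed.  An algorithm
for this problem deterministically maps each prefix $s_1 \cdots s_{i-1}$ to
a binary prefix-free code for the whole alphabet, and sends the codeword
for $s_i$.  The receiver can compute the same code, so it knows $s_i$ once
the last bit of that codeword arrives.  The total number of bits sent is
usually compared to $Hm$, where
\[H = \sum_{a \in S} \frac{\#_a (S)}{m} \log \frac{m}{\#_a (S)}\]
is the empirical entropy, $\#_a (S)$ counts the occurrences of $a$ in $S$
and $\log$ is the binary logarithm.

A prefix-free code with codeword lengths $\ell_1, \ldots, \ell_n$ exists if
and only if the \emph{Kraft sum} $\sum_a 2^{-\ell_a}$ is at most
1~\cite{Kra49}.  When the frequencies are known in advance, Shannon's
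code~\cite{Sha48} takes $\ell_a = \lceil \log (m / \#_a (S)) \rceil$ and
spends at most $(H+1)m$ bits on $S$.  Huffman's code~\cite{Huf52} is
optimal and spends $(H+r)m$ bits, for some $r$ between 0 and 1 that depends
on the frequencies.  Faller~\cite{Fal73}, Gallager~\cite{Gal78} and
Knuth~\cite{Knu85} made Huffman's code dynamic, and Vitter's
refinement~\cite{Vit87} of their algorithm uses at most
$(H+1+r)m + O(n \log n)$ bits.

Gagie~\cite{Gag07} removed the term $rm$ by making Shannon's code dynamic
instead.  His main theorem is that $(H+1)m + O(n \log m)$ bits and
$O((H+1)m + n \log^2 m)$ time suffice.  Later work reduced the time but
enlarged the lower-order term.  Karpinski and Nekrich~\cite{KN09} use
$(H+1)m + O(n \log^2 m)$ bits, with $O(1)$ amortized time per character for
encoding and $O(\log (H+2))$ for decoding.  Gagie and Nekrich~\cite{GN09}
use $(H+1)m + O(n \log^{5/2} m)$ bits, with $O(1)$ worst-case time per
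character for both.  Gagie~\cite{Gag22} gave a simpler linear-time
algorithm that uses $(H+1)m + o(m)$ bits when $n = o(m^{1/2} / \log m)$.

Gagie and Nekrich also showed that every algorithm can be forced to use
$(H+1)m - o(m)$ bits, even when $H$ is large.  This settles the leading
term.  As far as we know, the next term has remained open.  It is natural
to guess that it grows like $n \log (m/n)$, the usual price of learning a
distribution on $n$ characters.  Standard estimators, such as Krichevsky
and Trofimov's~\cite{KT81}, give a term of that order.  Moreover, for fixed
$n$, even a prefix-free code for entire strings must sometimes use
$Hm + \frac{n-1}{2} \log m - O(1)$ bits~\cite{Sht87}.

We show that this guess is wrong: the one bit per character that pays for
rounding codeword lengths can also pay for learning the frequencies.  What
remains is the price of not knowing when each character will first appear.
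That price is $n \log L \pm O(n)$ bits, where
\[L = \min \left( n,\ \log \frac{2m}{n} \right) .\]
In Section~\ref{simple_section} we describe \emph{lazy Shannon coding} and
prove that it uses at most $(H+1)m + n \log L + 8n$ bits, without knowing
$m$ in advance.  In Section~\ref{efficient_section} we prove our main
theorem, that the same bound can be achieved with $O(m)$ time for both
encoding and decoding.  In Section~\ref{lower_section} we prove a lower
bound of $(H+1)m + n \log L - 6n$ bits, which holds even if $m$ is known.
Hence the term $n \log L$ is optimal, including its coefficient, whenever
$n$ and $m/n$ both grow.

The time in our main theorem is constant per character only in the
amortized sense.  In Section~\ref{variation_section} we give a variation
that takes constant time per character in the worst case and uses
$(H+1)m + O(n \log (2m/n))$ bits.  This is weaker than our main bound on
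the length, but it improves on Gagie and Nekrich's.

We assume throughout that the alphabet is $\{1, \ldots, n\}$ and that
$m \geq n \geq 2$, so $L \geq 1$.  As in~\cite{GN09}, time bounds are for a
word RAM with $\Omega (\log m)$-bit words, on which arithmetic, bitwise
operations, finding the most significant bit of a word, and reading or
writing a word each take constant time.

\section{Analysis of Simple Lazy Shannon Coding}
\label{simple_section}

In this section we specify the codeword lengths and bound their sum,
ignoring running time.  At step $i$, dynamic Shannon coding gives a
character with count $c$ a codeword of length about
$\lceil \log (i/c) \rceil$.  We replace $i$ by a \emph{clock} that advances
only when the Kraft sum would otherwise exceed 1.

Several ingredients are borrowed.  Shifting the logarithms in a static
Shannon code as far as the Kraft sum allows is due to Drmota and
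Szpankowski~\cite{DS04}, and Gawrychowski and Gagie~\cite{GG09} suggested
that this construction might shed light on dynamic coding.  Adding $1/2$ to
the counts is due to Krichevsky and Trofimov~\cite{KT81}.  Weighting an
escape symbol by the number of novel characters is familiar from
PPM~\cite{Mof90}.

The clock $\lambda$ is a multiple of $1/2$ and starts at $n$.  We are in
\emph{phase} $k$ while $2^{k-1} \leq \lambda < 2^k$.  Let $v$ be the number
of first occurrences of characters encoded so far in the current phase;
thus $v$ returns to 0 when a phase begins.  Let $c_a$ be the number of
occurrences of $a$ encoded so far in all phases, and call $a$ \emph{seen}
if $c_a \geq 1$.  Define weights by
\[w(1) = 1, \qquad w(c) = c + 1/2 \quad \mbox{for $c \geq 2$.}\]
The lengths for a seen character $a$ and for an escape symbol \escape\ are
always
\begin{align*}
\ell_a & = \min \{\ell \in \mathbb{Z}_{\geq 0} :
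	w(c_a)\, 2^{\ell} > \lambda\}\ , \\
\ell_{\escape} & = k - \lfloor \log (v+1) \rfloor\ .
\end{align*}
All these lengths lie between 0 and $k$, because $w(c_a) \geq 1$ and
$v \leq n \leq \lambda < 2^k$.  Let $K$ be their Kraft sum.  For
$i = 1, \ldots, m$ we do the following.
\begin{enumerate}
\item While $K > 1$, we add $1/2$ to $\lambda$.  Each such addition is a
\emph{tick}.  Let $\lambda_i$ be the value of the clock when the loop ends.
\item We take a prefix-free code with the current lengths.  If $s_i$ is
seen, we send its codeword.  If not, we send the codeword for \escape\ and
then $\lceil \log n \rceil$ bits naming $s_i$.
\item We increment $c_{s_i}$ and, if $s_i$ was not seen before, $v$.
\end{enumerate}
The code in step 2 depends only on $s_1 \cdots s_{i-1}$.  Our first lemma
says what can be deduced from a tick, and shows that step 1 terminates.

\begin{lemma}
\label{tick_lemma}
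Immediately before any tick,
\begin{equation}
\label{tick_equation}
1 \leq v\, 2^{-k} + \sum_{a\ \mathrm{seen}} 2^{-\ell_a}\ ,
\end{equation}
and $x\, 2^{-\ell_a} \leq w(c_a)$ for every seen $a$ and every
$x \leq \lambda + 1/2$.  The clock never exceeds $5m/2$.
\end{lemma}

\begin{IEEEproof}
The sum $K$ is a multiple of $2^{-k}$ and exceeds 1, so
$K \geq 1 + 2^{-k}$.  Together with
$2^{-\ell_{\escape}} \leq (v+1) 2^{-k}$, this
gives~(\ref{tick_equation}).  Both $w(c_a) 2^{\ell_a}$ and $2^k$ are
multiples of $1/2$ that exceed $\lambda$, so both are at least
$\lambda + 1/2$.  This gives the second claim and, on
multiplying~(\ref{tick_equation}) by $\lambda + 1/2$,
\[\lambda + \frac{1}{2}
\leq v + \sum_{a\ \mathrm{seen}} w(c_a)
\leq n + m + \frac{n}{2}
\leq \frac{5m}{2}\ .\]
\end{IEEEproof}

Think of $x\, 2^{-\ell_a}$ as the share of the clock for which $a$ is
responsible when the clock passes $x$.  This share can exceed $c_a$ by
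$1/2$, and charging that much to every character at every moment leads to a
term of order $n \log (m/n)$.  The next lemma shows that, on average, the
excess cancels.  The reason is that counts are integers, and the errors of
rounding to the nearest integer have mean zero.  A similar cancellation
makes Webster's method of apportionment unbiased~\cite{BY82}.

\begin{lemma}
\label{cancellation_lemma}
Let $c$ and $q$ be step functions on $[\alpha, \beta)$, where $\alpha > 0$.
Suppose $c$ is non-decreasing and its values are positive integers, the
values of $q$ are integer powers of 2, and $x\, q(x) \leq w(c(x))$ for all
$x$.  Then
\[\int_\alpha^\beta \frac{x\, q(x) - c(x)}{x}\, dx \leq \frac{1}{4}\ .\]
\end{lemma}

\begin{IEEEproof}
Let $f(x) = x\, q(x) - c(x)$.  Where $c(x) = 1$ we have $f(x) \leq 0$,
because $w(1) = 1$.  The rest of $[\alpha, \beta)$ is partitioned into the
intervals
\[J_C = \{x : C < c(x) \leq 2C\}\ , \qquad C = 1, 2, 4, \ldots\ ,\]
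some of which may be empty.  It is enough to show that the integral over
$J_C$ is at most $1/(8C)$.

Fix $C$.  For $x > 0$, let $y(x)$ be the unique number in
$Y = (C + 1/4,\ 2C + 1/2]$ such that $y(x)/x$ is an integer power of 2.
For $j = C+1, \ldots, 2C$, call $(j - 1/2,\ j + 1/2]$ \emph{tooth} $j$.
Define $\psi$ on $Y$ by $\psi (y) = y - j$ on tooth $j$, and $\psi (y) = 0$
on the remaining interval $(C + 1/4,\ C + 1/2]$.

We claim that $f(x) \leq \psi (y(x))$ for $x \in J_C$.  Write $y = y(x)$.
Since $x\, q(x) \leq 2C + 1/2 < 2y$ and $x\, q(x) / y$ is a power of 2,
there are three cases.
\begin{itemize}
\item If $x\, q(x) \leq y/2$, then
$f(x) \leq (C + 1/4) - (C+1) = -3/4 < \psi (y)$.
\item If $x\, q(x) = y \leq C + 1/2$, then $f(x) < 0 = \psi (y)$.
\item If $x\, q(x) = y$ and $y$ is in tooth $j$, then
$c(x) + 1/2 \geq y > j - 1/2$.  As $c(x)$ is an integer, $c(x) \geq j$ and
so $f(x) \leq y - j = \psi (y)$.
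\end{itemize}

As $x$ increases, $y(x)$ sweeps through $Y$ repeatedly from left to right,
and $dx/x = dy/y$ within each sweep.  Because $J_C$ is an interval,
$\int_{J_C} \psi (y(x))\, dx/x$ is a sum of integrals over parts
$(y_1, y_2)$ of teeth, and every part except possibly the first starts at
the left end of its tooth.  Since $(y-j)/y \leq (y-j)/j$ for all $y > 0$, a
part of tooth $j$ contributes
\[\int_{y_1}^{y_2} \frac{y-j}{y}\, dy
\leq \frac{(y_2 - j)^2 - (y_1 - j)^2}{2j}\ .\]
This is at most 0 when $y_1 = j - 1/2$, and it is always at most
$1/(8j) < 1/(8C)$.  Hence the integral over $J_C$ is at most $1/(8C)$.
\end{IEEEproof}

Adding this estimate over the characters shows that the product of the
clock readings is at most $2^{O(n)} (m/e)^m$.

\begin{lemma}
\label{clock_lemma}
\[\sum_{i=1}^m \ln \lambda_i \leq m \ln \frac{m}{e} + \frac{7n}{4}\ .\]
\end{lemma}

\begin{IEEEproof}
Let $\Lambda = \lambda_m$.  For each $x \in [n, \Lambda)$, exactly one tick
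takes the clock from a value at most $x$ to a value greater than $x$.  Let
$k(x)$, $v(x)$, $c_a (x)$ and $q_a (x)$ be the values of $k$, $v$, $c_a$
and $2^{-\ell_a}$ immediately before that tick, with $q_a (x) = 0$ if $a$
is not yet seen.  The number of characters encoded before that tick is
\[N(x) = \sum_a c_a (x) = |\{i : \lambda_i \leq x\}|\ .\]
Subtracting $N(x)/x$ from both sides of~(\ref{tick_equation}) gives
\[1 - \frac{N(x)}{x}
\leq v(x)\, 2^{-k(x)} + \sum_a \frac{x\, q_a (x) - c_a (x)}{x}\ .\]

We integrate this over $[n, \Lambda)$.  The left side gives
$\Lambda - n - \sum_i \ln (\Lambda / \lambda_i)$.  Let $v_k$ be the total
number of first occurrences encoded in phase $k$, so $\sum_k v_k \leq n$.
Phase $k$ covers an interval of width at most $2^{k-1}$, so the first term
on the right gives at most $\sum_k v_k / 2 \leq n/2$.  The term for $a$ is
zero until $a$ is seen.  From then on, by Lemma~\ref{tick_lemma}, $c_a$ and
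$q_a$ satisfy the hypotheses of Lemma~\ref{cancellation_lemma}.  Thus the
sum over $a$ gives at most $n/4$, and
\[\sum_{i=1}^m \ln \lambda_i
\leq m \ln \Lambda - \Lambda + \frac{7n}{4}\ .\]
Finally, $m \ln \Lambda - \Lambda$ is largest when $\Lambda = m$.
\end{IEEEproof}

It remains to account for the weights and the first occurrences.

\begin{theorem}
\label{length_theorem}
The encoding of $S$ produced by lazy Shannon coding has at most
$(H+1)m + n \log L + 8n$ bits.
\end{theorem}

\begin{IEEEproof}
Suppose $s_i = a$ has occurred $c \geq 1$ times before.  In step 2 we have
$K \leq 1$, and \escape\ contributes a positive amount to $K$, so
$\ell_a \geq 1$.  By the minimality of $\ell_a$, we have
$w(c) 2^{\ell_a - 1} \leq \lambda_i$.  Thus $s_i$ takes at most
\[1 + \log \lambda_i - \log w(c)\]
bits.  Suppose instead that $s_i$ is the $j$th first occurrence in phase
$k$.  Then $v = j - 1$ and $s_i$ takes
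\[k - \lfloor \log j \rfloor + \lceil \log n \rceil
\leq 1 + \log \lambda_i + \log \frac{n}{j} + 2\]
bits.  With $v_k$ as in the previous proof, the total is at most
\begin{multline}
\label{total_equation}
m + \sum_{i=1}^m \log \lambda_i
	- \sum_{a \in S} \log \prod_{c=1}^{\#_a (S) - 1} w(c) \\
	+ \sum_k \log \frac{n^{v_k}}{v_k!} + 2n\ .
\end{multline}

By concavity, $\ln (c + 1/2) \geq \int_c^{c+1} \ln x\, dx$.  Also,
$w(1) \geq \frac{1}{2} \cdot \frac{3}{2}$.  So, for every integer
$t \geq 1$,
\[\prod_{c=1}^{t-1} w(c)
\geq \prod_{c=0}^{t-1} \left( c + \frac{1}{2} \right)
\geq \left( \frac{t}{e} \right)^t .\]
By Lemma~\ref{clock_lemma}, the second and third terms
of~(\ref{total_equation}) therefore add up to at most
\begin{multline*}
m \log \frac{m}{e} - \sum_{a \in S} \#_a (S) \log \frac{\#_a (S)}{e}
	+ \frac{7n}{4} \log e \\
= Hm + \frac{7n}{4} \log e\ .
\end{multline*}

Let $P$ be the number of phases with $v_k > 0$.  For each of them,
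\[\frac{n^{v_k}}{v_k!}
= P^{v_k}\, \frac{(n/P)^{v_k}}{v_k!}
\leq P^{v_k} e^{n/P}\ ,\]
so the fourth term of~(\ref{total_equation}) is at most
$n \log P + n \log e$.  Since $2 + \frac{11}{4} \log e < 6$, the encoding
has at most
\begin{equation}
\label{phase_equation}
(H+1)m + n \log P + 6n
\end{equation}
bits.  Clearly $P \leq n$.  The clock stays between $n$ and $5m/2$, so
there are at most $\log (5m/(2n)) + 2 \leq 4 \log (2m/n)$ phases in all.
Hence $P \leq 4L$, and the theorem follows.
\end{IEEEproof}

Bound~(\ref{phase_equation}) says more for some strings.  If every distinct
character of $S$ appears within the first $O(n)$ positions, for example,
then $P = O(1)$ and the encoding has at most $(H+1)m + O(n)$ bits.

\section{Lazy Shannon Coding in Linear Time}
\label{efficient_section}

Two tasks must be done quickly: finding the lengths that change, and
keeping a code with the current lengths.  The fast algorithms
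of~\cite{KN09,GN09} build their codes from quantized or delayed counts,
which is the source of their extra logarithmic factors.  Our analysis needs
every change to take effect at once, and the Kraft sum may be exactly 1.
We therefore begin with a data structure that has neither delay nor slack.

Like those algorithms, we use canonical codes~\cite{SK64} and two tools due
to Fredman and Willard~\cite{FW93}.  Let $B = O(\log m)$.  First, $O(B)$
keys of $O(B)$ bits each can be preprocessed, in $O(B^{3/2})$ time and
$O(B)$ words, so that predecessor queries take $O(1)$ time;
see~\cite[Section 3]{GN09} for this form of their result.  Second, if $b$
integers of $O(b)$ bits each are packed with separator bits into $O(1)$
words, then in $O(1)$ time we can count how many are at least a given
integer.  We also split each counter into a large part that is rebuilt
periodically and a small part that is packed with others into a word, as is
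done for dynamic partial sums~\cite{RRR01}.

\begin{lemma}
\label{structure_lemma}
Let $B \geq 2$ be an integer with $B = O(\log m)$.  There is a
deterministic data structure that stores up to $n+1$ symbols, each with a
length in $\{0, \ldots, B\}$, and supports these updates:
\begin{itemize}
\item insert a symbol with length $B$;
\item increase or decrease a symbol's length by 1.
\end{itemize}
Whenever the Kraft sum is at most 1, it represents a prefix-free code with
exactly the stored lengths and supports these queries:
\begin{itemize}
\item given a symbol, return its codeword;
\item given $B$ bits that begin with a codeword, return that codeword's
symbol and length.
\end{itemize}
Each operation takes $O(1)$ worst-case time.  The structure occupies
$O(n + B)$ words and can be built from any initial lengths in $O(n + B^2)$
time.
\end{lemma}

\begin{IEEEproof}
We keep the symbols in an array sorted by length, together with each
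symbol's position and the boundaries between lengths.  To insert a symbol,
we append it.  To change a length by 1, we swap the symbol to one end of
its run and move a boundary.  Let $W_j$ be the number of symbols with
length $j$.  In $O(1)$ time we can convert between a symbol and the pair
consisting of its length $j$ and its rank among those $W_j$ symbols.

A codeword of length $j$ corresponds to an interval
$[p\, 2^{-j}, (p+1) 2^{-j}) \subseteq [0,1)$ with $p$ an integer, and a
code is prefix-free when its intervals are disjoint.  So we must assign
such intervals to the pairs, and find the interval containing a given
$B$-bit fraction $y$.

\emph{Layout.}
Let $E = B^2$ and $b = \lceil \log (4E+1) \rceil$.  We maintain a
decomposition $W_j = F_j + M_j$ into non-negative integers with
$M_j < 2^b$, in which updates change only the $M_j$.  The last part of the
proof explains how.  The first $F_j$ ranks of length $j$ are \emph{frozen}
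and the other $M_j$ are \emph{movable}.  We place the movable intervals
consecutively rightwards from 0, and the frozen intervals consecutively
leftwards from 1, in both cases ordered by increasing $j$ and then by rank.
Each interval is correctly aligned, because the widths of those placed
before it are multiples of its own.  If the Kraft sum is at most 1, then
the two groups do not overlap.

For the frozen intervals, we store the partial sums of $F_j 2^{-j}$ in a
table and in a predecessor structure.  These answer both queries in $O(1)$
time.  For the movable intervals, let
\[G(j) = \sum_{i \geq j} M_i\, 2^{-i}\ ,\]
with $M_i = 0$ for $i > B$.  The movable intervals for length $j$ fill
$[G(0) - G(j),\ G(0) - G(j+1))$.  A point $y$ lies in a movable interval if
and only if $z = G(0) - y$ is positive, and the length is then the largest
$j$ with $G(j) \geq z$.  Given $j$, a subtraction and a shift yield the
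rank.  Thus it suffices to evaluate $G$, to change an $M_j$, and to search
for this largest $j$, each in $O(1)$ time.

\emph{Evaluating and changing $G$.}
For $h \geq 0$, let \emph{chunk} $h$ consist of the lengths
$hb, \ldots, (h+1)b - 1$, and let $T_h$ be the sum of $M_j 2^{-j}$ over
that chunk.  For every integer $h$, let $u_h = 2^{1 - (h+1)b}$.  Then $T_h$
is a multiple of $u_h$ and
\begin{equation}
\label{chunk_equation}
T_h \leq G(hb) < 2^b \cdot 2^{1-hb} = u_{h-2}\ .
\end{equation}
Consequently the $T_h$ with $h$ even occupy disjoint bit fields of their
sum, and so do those with $h$ odd.  We store these two sums, which have
$O(B)$ bits each.  Masking both and adding the results gives $G(hb)$ for
any $h$.  We also store a bit vector marking the chunks with $T_h > 0$.

For each chunk $h$, we store the $b$ integers
\[\frac{G(j) - G((h+1)b)}{u_h}\ , \qquad hb \leq j < (h+1)b\ .\]
They depend only on the $M_j$ in that chunk and, by~(\ref{chunk_equation}),
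have at most $2b$ bits each.  Since $b^2 = O(B)$, we can pack them into
$O(1)$ words.  Now any $G(j)$ can be evaluated in $O(1)$ time.  Changing
$M_j$, by any amount that keeps it in $[0, 2^b)$, changes one of the two
sums and at most one bit of the bit vector.  It also adds the same number
to a run of consecutive fields in one chunk, which takes one multiplication
by a masked constant and one addition.

\emph{Searching.}
Given $z$ with $0 < z \leq G(0) \leq 1$, we first find the largest $h^*$
with $G(h^* b) \geq z$.  From the most significant bit of $z$ we compute
the integer $h \geq 0$ with $u_h < z \leq u_{h-1}$.
By~(\ref{chunk_equation}), $G((h+2)b) < z$, so $h^* \leq h+1$.  We test
$h+1$ and $h$ directly.  If both tests fail, then $h^*$ is the last marked
chunk before $h$.  Indeed, chunk $h^*$ is marked by its maximality, and
every marked chunk $h' < h$ has $G(h'b) \geq u_{h'} \geq z$.  We find this
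chunk from the bit vector in $O(1)$ time.  We then find $j$ by counting the
packed integers of chunk $h^*$ that are at least
$\lceil (z - G((h^*+1)b)) / u_{h^*} \rceil$.

\emph{Keeping the $M_j$ small.}
We divide the updates into epochs of $E$ updates each.  During an epoch we
prepare the decomposition $W_j = F'_j + M'_j$ for the next epoch, with its
own copies of the structures for frozen and movable intervals.  For
$j = 0, \ldots, B$ in turn, we read the current $W_j$, set
$F'_j = \max (0, W_j - 2E)$ and enter $M'_j = W_j - F'_j$.  From then on we
apply each change in $W_j$ to $M'_j$ as well.  When all the $F'_j$ are
known, we build their table and predecessor structure.  This is $O(B^2)$
work, so $O(1)$ steps per update complete it within the epoch, and then we
switch copies.

Between the reading of $W_j$ and the end of the next epoch there are at
most $2E$ updates, each changing $W_j$ by at most 1.  Hence
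$0 \leq M'_j \leq 4E < 2^b$ throughout that period.  The decomposition for
the first epoch is built in the same way during initialization, when we
also bucket-sort the symbols and compute the masks.  No update relies on
the Kraft sum being at most 1.
\end{IEEEproof}

To find the lengths that change at a tick, we file each character under the
clock reading at which its length will next grow, as in a calendar
queue~\cite{Bro88}.  This yields our main result.

\begin{theorem}
\label{main_theorem}
Lazy Shannon coding encodes $S$ in at most
\[(H+1)m + n \log \min \left( n,\ \log \frac{2m}{n} \right) + 8n\]
bits.  Encoding and decoding each take $O(m)$ time and $O(n + \log m)$
words, and neither requires $m$ to be known in advance.
\end{theorem}

\begin{IEEEproof}
We use exactly the lengths of Section~\ref{simple_section}, so
Theorem~\ref{length_theorem} bounds the number of bits.  In phase $k$ we
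keep the seen characters and \escape\ in the structure of
Lemma~\ref{structure_lemma}, with $B = k$.  We also keep the integer
$2^k K$, adjusting it with each update, so we can test whether $K > 1$ in
$O(1)$ time.

The \emph{deadline} of a seen character $a$ is the integer
$\delta_a = 2 w(c_a) 2^{\ell_a}$, which exceeds $2 \lambda$.  A tick
changes $\ell_a$ if and only if it makes $2 \lambda$ equal to $\delta_a$,
and then $\ell_a$ grows by exactly 1.  We keep $n$ doubly linked lists and
store $a$ in list $\delta_a \bmod n$.  After a tick we scan list
$2 \lambda \bmod n$ and collect the characters with $\delta_a = 2 \lambda$;
we then increase their lengths and refile them.  After encoding $s_i$ we
update its count, length and deadline, refile it, and update
$\ell_{\escape}$.  A newly seen character has length $k = B$, as insertion
requires.

When a phase begins, we rebuild everything from the counts in $O(n + k^2)$
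time.  There are $O(\log (2m/n))$ phases, so this takes
$O(n \log (2m/n) + \log^3 m) = O(m)$ time in total.

Next we count the updates within phases.  An occurrence of a seen character
multiplies its weight by at most $5/2$, so it lowers that character's
length by at most 2.  A first occurrence causes one insertion and lowers
$\ell_{\escape}$ by at most 1.  Within a phase, $\ell_{\escape}$ never
grows, weights never fall and the clock less than doubles.  So the net
growth of each $\ell_a$ in a phase is at most 1, and its increases in that
phase outnumber its decreases by at most 1.  The total number of updates is
therefore $O(m + n \log (2m/n)) = O(m)$, and characters are filed in lists
$O(m)$ times.

Last, we bound the scans.  By Lemma~\ref{tick_lemma} there are at most $5m$
ticks.  A character that stays in one list for $\tau$ ticks is inspected at
most $1 + \tau / n$ times during that stay.  There are $O(m)$ stays, and
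their durations add up to at most $5mn$, so the scans take $O(m)$ time.

Each character is encoded with one query.  The decoder performs the same
updates in the same order, so it holds the same code.  It recovers each
character with one query on the next $B$ bits, padded with 0s if fewer are
available, and reads $\lceil \log n \rceil$ further bits if the answer is
\escape.
\end{IEEEproof}

\section{A Matching Lower Bound}
\label{lower_section}

The adversaries of Vitter~\cite{Vit87} and of Gagie and Nekrich~\cite{GN09}
repeatedly choose a character with a long codeword.  Ours does too, but it
holds back unseen characters for as long as it can.  It gives each seen
character a target length.  If the algorithm misses a target, then it loses
a bit on that character.  If it meets every target, then little code space
is left for the unseen characters, and the adversary releases one of them.

\begin{theorem}
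\label{lower_theorem}
Let $m \geq n \geq 2$.  For every deterministic dynamic prefix-free coding
algorithm, even one that depends on $m$ and $n$, there is a string of
length $m$ whose encoding has at least $(H+1)m + n \log L - 6n$ bits.
\end{theorem}

\begin{IEEEproof}
Let $R = \min (n-1, \lfloor \log (2m/n) \rfloor)$, so $R \geq 1$ and
$R \geq L/2$.  Let $h = \lceil \log ((n-1)/R) \rceil$, so $2^h < 2n/R$.
Since $R \leq n - 1 \leq R\, 2^h$, we can choose $R$ binary trees of height
at most $h$, with $n-1$ leaves in all, in which every internal node has two
children.  We join them into one such tree by placing the root of the $r$th
at the end of the path $1^{r-1} 0$, for $r < R$, and the root of the last
at the end of the path $1^{R-1}$.

Let $d_1, \ldots, d_{n-1}$ be the depths of the leaves from left to right.
For $1 \leq j \leq n$, let
\[g_j = 1 - \sum_{i<j} 2^{-d_i} = \sum_{i=j}^{n-1} 2^{-d_i}\ ;\]
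in particular $g_n = 0$.  If leaf $j$ belongs to the $r$th tree, then
$g_j \leq 2^{1-r}$ and $d_j \leq \min (r, R-1) + h$.  Since
$2^R \leq 2m/n$, it follows that
\begin{equation}
\label{depth_equation}
g_j\, 2^{d_j} \leq \frac{4n}{R}
\qquad \mbox{and} \qquad
2^{d_j} \leq \frac{2m}{R}\ .
\end{equation}

We construct $S$ one character at a time.  Suppose the distinct characters
used so far are $a_1, \ldots, a_{j-1}$, in order of first occurrence, where
$j \leq n$.  Consider the algorithm's current code.
\begin{itemize}
\item If some $a_i$ has a codeword of length at least $d_i + 1$, then we
choose it as the next character.
\item Otherwise, the codewords of the $n - j + 1 \geq 1$ unused characters
have Kraft sum at most $g_j$.  This forces $g_j > 0$, so $j \leq n-1$.  We
choose an unused character with the longest codeword, and call it $a_j$.
By~(\ref{depth_equation}), its codeword has length at least
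\[\log \frac{n-j+1}{g_j}
\geq d_j + \log R + \log \frac{n-j+1}{n} - 2\ .\]
\end{itemize}
At most $n-1$ distinct characters are ever used, so the construction can
continue for $m$ steps.  Let $t$ be the number of distinct characters in
$S$ and let $D = \sum_{j=1}^t \#_{a_j} (S)\, d_j$.  Since $t \leq n-1$,
\[\sum_{j=1}^t \log \frac{n-j+1}{n}
\geq \log \frac{n!}{n^{n-1}}
\geq \log n - n \log e\ .\]
Therefore the number of bits in the encoding is at least
\begin{equation}
\label{cost_equation}
D + m + t \log R + \log n - (3 + \log e)\, n\ .
\end{equation}

Now we compare $D$ with $Hm$.  The numbers $2^{-d_j} / (1 - g_{t+1})$, for
$j \leq t$, form a probability distribution.  By Gibbs' inequality,
\[Hm \leq D + m \log (1 - g_{t+1}) \leq D - m\, g_{t+1} \log e\ .\]
By the second part of~(\ref{depth_equation}),
\[m\, g_{t+1} \geq (n-1-t)\, \frac{R}{2} \geq (n-1-t) \ln R\ .\]
Thus $D \geq Hm + (n-1-t) \log R$.  Substituting this
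in~(\ref{cost_equation}) and using $\log n \geq \log R$, we find that the
encoding has at least
\[(H+1)m + n \log R - (3 + \log e)\, n\]
bits.  The theorem follows because $\log R \geq \log L - 1$ and
$4 + \log e < 6$.
\end{IEEEproof}

Theorems~\ref{main_theorem} and~\ref{lower_theorem} differ by $14n$ bits
for all $m \geq n \geq 2$.  Up to $O(n)$ bits, the optimal excess over
$(H+1)m$ is $n \log \log (2m/n)$ until $m$ reaches $n 2^{n-1}$, and
$n \log n$ from then on.

\section{A Variation with Worst-Case Time Bounds}
\label{variation_section}

In lazy Shannon coding, one character can trigger many ticks.  We do not
know whether the length in Theorem~\ref{main_theorem} can be achieved with
constant worst-case time per character.  However, combining
Lemma~\ref{structure_lemma} with the round-robin updates
of~\cite{Gag07,GN09} reduces Gagie and Nekrich's $O(n \log^{5/2} m)$ term
to one that is $o(m)$ whenever $n = o(m)$.  As they do, we assume here that
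$m$ is given.

\begin{theorem}
\label{worst_case_theorem}
After $O(n + \log^2 m)$ preprocessing time, $S$ can be dynamically encoded
in at most $(H+1)m + O(n \log (2m/n))$ bits, with $O(1)$ worst-case time to
encode or decode each character.
\end{theorem}

\begin{IEEEproof}
We store all $n$ characters, and no escape symbol, in the structure of
Lemma~\ref{structure_lemma} with $B = \lceil \log (m + 2n) \rceil$.  To
\emph{refresh} $a$ when $t$ characters have been encoded is to set its
length to
\[\left\lceil \log \frac{t + 2n}{c_a + 1} \right\rceil .\]
The initial lengths are given by this formula with $t = 0$.  After encoding
$s_t$ and incrementing its count, we refresh $s_t$ and the character
$1 + (t \bmod n)$.  Between consecutive refreshes of a character, the
numerator and the denominator each grow by a factor between 1 and 2.  So a
refresh changes a length by at most 1 and takes $O(1)$ time.

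When $t$ characters have been processed, each length was computed from the
current count and a numerator between $t+n$ and $t+2n$.  The Kraft sum is
therefore at most $\sum_a (c_a + 1)/(t+n) = 1$.  The number of bits sent is
at most
\begin{multline*}
m + \log \frac{\prod_{t=0}^{m-1} (t+2n)}{\prod_a \#_a (S)!} \\
= m + \log \frac{m!}{\prod_a \#_a (S)!} + \log \binom{m+2n-1}{2n-1}\ .
\end{multline*}
The multinomial coefficient is at most $2^{Hm}$, and the last term is at
most $2n \log (e (m+2n)/(2n)) = O(n \log (2m/n))$.
\end{IEEEproof}

\end{document}
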